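\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,bm,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vc}{\mathrm{vec}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\btheta}{\bm\theta}
\newcommand{\bgamma}{\bm\gamma}
\newcommand{\bxi}{\bm\xi}
\newcommand{\btau}{\bm\tau}
\newcommand{\bphi}{\bm\varphi}
\newcommand{\bom}{\bm\omega}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
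\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Short Proof of Asymptotic Normality for Multivariate MM-estimators with Auxiliary Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lopuha\"a's theorem on the joint limiting distribution of the regression and shape MM-estimators in balanced linear models with a linearly structured covariance matrix.
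In suitable local coordinates the determinant constraint disappears, the score is centered at every value of the auxiliary scale, and the shape blocks of the expected Hessian and of the score variance are multiples of the identity.
The law of large numbers and the central limit theorem are then the only limit theorems needed.
The proof also weakens the assumptions: the scale estimator need only be consistent, and the errors need not have moments.
The influence functions and the limiting distribution of the variance components follow from the same computation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Repeated measurements on a subject are usually correlated.
A common description is a linear model whose error covariance is a known function of a few variance components, the linear mixed effects model being the standard example.
One would like to estimate its parameters in a way that withstands outliers and loses little at the normal distribution.

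For multiple regression this is achieved by the MM-estimators of Yohai~\cite{yohai1987}.
Tatsuoka and Tyler~\cite{tatsuoka2000} proposed a multivariate version, in which a robust scale is fixed first and location and shape are then estimated with a second loss function.
It was taken up by Salibi\'an-Barrera \emph{et al}~\cite{salibian2006} for principal components and by Kudraszow and Maronna~\cite{kudraszow2011} for multivariate regression.
Lopuha\"a~\cite{lopuhaaMM} developed the theory for structured covariances.
That paper leads up to its Theorem~8: at elliptical errors, the estimators of regression and shape are asymptotically normal and independent, and each limiting variance depends on the loss through a single scalar.
The efficiency claims of~\cite{lopuhaaMM} rest on this theorem, and we regard it as the main result.

The only proof that we know is the one in~\cite{lopuhaaMM}.
It eliminates a Lagrange multiplier and adds the constraint back to the resulting dependent equations.
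It then differentiates this system with respect to all parameters and inverts the derivative by the Sherman--Morrison formula.
The remainder is controlled by empirical process results of Lopuha\"a \emph{et al}~\cite{lopuhaaS}, from which part of the variance calculation is also taken.
Altogether it uses Propositions~1--2 and Lemmas~5 and~8--13 of~\cite{lopuhaaMM}.

We replace all of this by one proposition, which computes two derivatives of the loss along a line.
We parametrize the constraint surface by traceless matrices, in a basis that is orthonormal for the trace inner product.
There is then no multiplier, and the shape block of the expected Hessian is a scalar matrix.
The random scale is the only remaining nuisance parameter.
Because it is one-dimensional, the Cauchy--Schwarz inequality disposes of it.

The ingredients have precedents.
Linearizing a smooth score is the classical argument of Cram\'er~\cite{cramer1946}; for regression MM-estimators see Yohai~\cite{yohai1987} and Fasano \emph{et al}~\cite{fasano2012}.
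For a univariate response with symmetric errors it is known that a consistent scale suffices, see~\cite{yohai1987} and Smucler~\cite{smucler2016}, who proves tightness of the score as a process in the scale.
Our Cauchy--Schwarz bound, which is the one-dimensional Sobolev inequality, is a shortcut for that step.
Second order expansions in local matrix coordinates are used for unstructured scatter by D\"umbgen \emph{et al}~\cite{duembgen2015}.
The orthogonality of scale and determinant-normalized shape is the subject of Paindaveine~\cite{paindaveine2008}.
The inner product that we use underlies the projection formulas in Lopuha\"a~\cite{lopuhaaAsymp}.

Sections~\ref{sec:model} and~\ref{sec:definitions} describe the model and the estimators, and Section~\ref{sec:coordinates} introduces the coordinates.
The theorem is stated in Section~\ref{sec:normality}, and Section~\ref{sec:IF} treats the influence function.
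The proofs are in Section~\ref{sec:proofs}.
The results of~\cite{lopuhaaMM} on existence, consistency, breakdown, and non-elliptical distributions are neither used nor reproved.

\section{Balanced linear models with linear covariance structures}
\label{sec:model}
Let $\bs_i=(\by_i,\bX_i)$, $i=1,\ldots,n$, be independent copies of $\bs=(\by,\bX)\in\R^k\times\R^{k\times q}$, which has distribution~$P$.
For known symmetric $k\times k$ matrices $\bL_1,\ldots,\bL_l$ and $\btheta\in\R^l$, put
\begin{equation}
\label{def:V}
\bV(\btheta)=\sum_{j=1}^l\theta_j\bL_j,
\qquad
\bL=\big[\,\vc(\bL_1)\ \cdots\ \vc(\bL_l)\,\big].
\end{equation}
The admissible values of $\btheta$ form a set $\Theta\subset\R^l$.
We write $|\bA|$ for the determinant of $\bA$, and impose the following condition on~$P$.
\begin{itemize}
\item[(E)]
For some $(\bbeta^*,\btheta^*)\in\R^q\times\Theta$, the matrix $\bSigma=\bV(\btheta^*)$ is positive definite and, given $\bX$, the response has density
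$|\bSigma|^{-1/2}m\big((\by-\bX\bbeta^*)^T\bSigma^{-1}(\by-\bX\bbeta^*)\big)$, for a fixed function~$m$.
\end{itemize}
Thus $\bz=\bSigma^{-1/2}(\by-\bX\bbeta^*)$ is spherically distributed and independent of $\bX$.

\begin{example}
A mixed model with independent random effects, having design matrices $\bZ_2,\ldots,\bZ_l$, corresponds to $\bL_1=\bI_k$ and $\bL_j=\bZ_j\bZ_j^T$.
Multivariate regression and the location-scatter model correspond to a basis $\bL_1,\ldots,\bL_l$ of all symmetric matrices.
\end{example}

\section{Definitions}
\label{sec:definitions}
Let $d^2(\by,\bv,\bC)=(\by-\bv)^T\bC^{-1}(\by-\bv)$ and $\bGamma(\btheta)=\bV(\btheta)/|\bV(\btheta)|^{1/k}$.
We abbreviate $n^{-1}\sum_if(\bs_i)$ by $\Pn f$.
Given loss functions $\rho_0$ and $\rho_1$ and a constant $b_0$, the estimators are constructed as follows.
\begin{description}
\item[Stage 1.]
Take initial estimators $(\bbeta_{0,n},\btheta_{0,n})$.
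\item[Stage 2.]
Let $\sigma_n>0$ solve $\Pn\,\rho_0\big(d(\by,\bX\bbeta_{0,n},\bGamma(\btheta_{0,n}))/\sigma_n\big)=b_0$.
\item[Stage 3.]
Let $\bxi_n=(\bbeta_{1,n},\bgamma_n)$ be a local minimum of
\begin{equation}
\label{def:Rn}
\Pn\,\rho_1\big(d(\by,\bX\bbeta,\bV(\bgamma))/\sigma_n\big)
\end{equation}
on $\mathfrak{D}=\{(\bbeta,\bgamma)\in\R^q\times\Theta:\bV(\bgamma)\text{ positive definite},\ |\bV(\bgamma)|=1\}$, and put $\btheta_{1,n}=\sigma_n^2\bgamma_n$.
\end{description}
Starting from initial functionals $(\bbeta_0(P),\btheta_0(P))$ and replacing $\Pn$ by $P$ defines $\sigma(P)$, $\bxi(P)=(\bbeta_1(P),\bgamma(P))$, and $\btheta_1(P)$.
The definition in~\cite{lopuhaaMM} puts further restrictions on the loss functions and on the local minimum, which we do not need.

Put $\bgamma^*=\btheta^*/|\bSigma|^{1/k}$. We work under the following conditions.
\begin{itemize}
\item[(A1)]
$P$ satisfies (E), $\E\|\bX\|^2<\infty$, and $\E[\bX^T\bSigma^{-1}\bX]$ is non-singular.
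\item[(A2)]
$\rho_1$ is even, twice continuously differentiable, and constant on $[c,\infty)$ for some $c>0$.
\item[(A3)]
$\bL$ has rank $l$, and $\bgamma^*$ is an interior point of $\Theta$.
\end{itemize}
Let $u_1(s)=\rho_1'(s)/s$, extended continuously by $u_1(0)=\rho_1''(0)$.
With $c_\sigma=|\bSigma|^{1/(2k)}/\sigma(P)$ and $r=c_\sigma\|\bz\|$, the constants in~\cite{lopuhaaMM} can be written as
\begin{equation}
\label{def:constants}
\begin{gathered}
\alpha_1=\E\left[u_1(r)+\frac{\rho_1''(r)-u_1(r)}{k}\right],
\qquad
\gamma_1=\E\left[r^2\left(u_1(r)+\frac{\rho_1''(r)-u_1(r)}{k+2}\right)\right],\\
\sigma_1=\frac{k\,\E[\rho_1'(r)^2r^2]}{(k+2)\gamma_1^2}.
\end{gathered}
\end{equation}

\section{Local coordinates}
\label{sec:coordinates}
Let $\bQ=\bL^T(\bSigma^{-1}\otimes\bSigma^{-1})\bL$ and $\bA(\bv)=\bSigma^{-1/2}\bV(\bv)\bSigma^{-1/2}$.
Then $\bv^T\bQ\bw=\tr(\bA(\bv)\bA(\bw))$ is an inner product on $\R^l$.
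Since $\bA(\btheta^*)=\bI_k$, the vector $\btheta^*/\sqrt{k}$ has length one.
Complete it to an orthonormal basis $\bU=[\btheta^*/\sqrt{k},\,\bN]$.
From $\bU^T\bQ\bU=\bI_l$ we get $\bU\bU^T=\bQ^{-1}$, that is,
\begin{equation}
\label{eq:NN}
\bN\bN^T=\bQ^{-1}-\frac1k\btheta^*(\btheta^*)^T.
\end{equation}
For $\bh\in\R^{l-1}$ write $\bH=\bA(\bN\bh)=\sum_jh_j\bH_j$. Orthonormality says that
\begin{equation}
\label{eq:traces}
\tr\bH=0,\qquad\tr(\bH^2)=\|\bh\|^2.
\end{equation}
In particular $|\bI_k+\bH|=1+O(\|\bh\|^2)$.

Expanding in the basis $\bU$, every $\btheta$ near $\bgamma^*$ or near $\btheta^*$ is a positive multiple of $\btheta^*+\bN\bh$ for a unique $\bh=\bh(\btheta)$.
The function $\bh(\cdot)$ is smooth and vanishes at these two points.
By linearity of~$\bV$, the normalized vector $\btheta/|\bV(\btheta)|^{1/k}$ equals
\begin{equation}
\label{eq:chart}
\bphi(\bh)=\frac{\btheta^*+\bN\bh}{|\bSigma|^{1/k}|\bI_k+\bH|^{1/k}}
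=\bgamma^*+\frac{\bN\bh}{|\bSigma|^{1/k}}+O(\|\bh\|^2).
\end{equation}
Hence $\bx=(\bb,\bh)\mapsto(\bbeta^*+\bb,\bphi(\bh))$ is a homeomorphism from a neighborhood of $\bzero$ in $\R^{q+l-1}$ onto a neighborhood of $(\bbeta^*,\bgamma^*)$ in $\mathfrak{D}$.

Put $\be=c_\sigma\bz$, $\bW=c_\sigma\bSigma^{-1/2}\bX$, and $t=\sigma(P)/\sigma$.
In these coordinates, the loss $\rho_1(d/\sigma)$ of one observation is
\begin{equation}
\label{def:M}
M(\bx,t)=\rho_1\big(t\,\|\bS(\bh)(\be-\bW\bb)\|\big),
\end{equation}
where $\bS(\bh)=|\bI_k+\bH|^{1/(2k)}(\bI_k+\bH)^{-1/2}$ is smooth near $\bzero$ and satisfies
\begin{equation}
\label{eq:S}
|\bS(\bh)|=1,\qquad\bS(\bh)=\bI_k-\tfrac12\bH+O(\|\bh\|^2).
\end{equation}
By (E) we have $\be=r\bom$, where $\bom$ is uniform on the unit sphere and $r$, $\bom$, $\bW$ are independent. Let
\[
\bB=\E[\bW^T\bW]=c_\sigma^2\,\E[\bX^T\bSigma^{-1}\bX],
\qquad
\bg=\Big(\bW^T\bom,\ \frac r2\,\bom^T\bH_1\bom,\ \ldots,\ \frac r2\,\bom^T\bH_{l-1}\bom\Big)\in\R^{q+l-1}.
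\]
Below, $\nabla$ denotes differentiation with respect to $\bx$, and $C$ is a non-random constant that may change from line to line.

\begin{proposition}
\label{prop:derivatives}
Suppose that (A1)--(A3) hold.
\begin{itemize}
\item[(i)]
On a fixed neighborhood of $(\bzero,1)$, the function $M$ is twice continuously differentiable, and its partial derivatives of orders one and two are bounded by $C(1+\|\bW\|^2)$.
\item[(ii)]
For all $t>0$ we have $\nabla M(\bzero,t)=-t\rho_1'(tr)\,\bg$. Moreover,
\[
\E[\bg\mid r]=\bzero,
\qquad
\E[\bg\bg^T\mid r]=\diag\Big(\frac1k\bB,\ \frac{r^2}{2k(k+2)}\bI_{l-1}\Big).
\]
\item[(iii)]
The matrix $\bD=\E[\nabla^2M(\bzero,1)]$ equals $\diag\big(\alpha_1\bB,\ \frac{\gamma_1}{2k}\bI_{l-1}\big)$.
\end{itemize}
\end{proposition}

\section{Asymptotic normality}
\label{sec:normality}
By Proposition~\ref{prop:derivatives}(ii), the score at $\bx=\bzero$ has mean zero at every scale.
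For this reason no rate of convergence is required of $\sigma_n$.

\begin{theorem}
\label{th:main}
Suppose that (A1)--(A3) hold, with $\alpha_1\neq0$ and $\gamma_1\neq0$.
Let $\bxi_n$ be a local minimum of~\eqref{def:Rn} on $\mathfrak{D}$, and suppose that $\bxi_n\to(\bbeta^*,\bgamma^*)$ and $\sigma_n\to\sigma(P)$, in probability.
Then $\sqrt n(\bbeta_{1,n}-\bbeta^*)$ and $\sqrt n(\bgamma_n-\bgamma^*)$ converge jointly in distribution to independent centered normal vectors, with respective variances
\[
\frac{\E[\rho_1'(r)^2]}{c_\sigma^2k\alpha_1^2}\big(\E[\bX^T\bSigma^{-1}\bX]\big)^{-1}
\qquad\text{and}\qquad
\frac{2\sigma_1}{|\bSigma|^{2/k}}
\left\{\big(\bL^T(\bSigma^{-1}\otimes\bSigma^{-1})\bL\big)^{-1}-\frac1k\btheta^*(\btheta^*)^T\right\}.
\]
\end{theorem}

This contains Theorem~8 of Lopuha\"a~\cite{lopuhaaMM}.
There too it is assumed that $\bxi_n\to\bxi(P)$, and the conditions $\bbeta_1(P)=\bbeta^*$ and $\bV(\bgamma(P))=\bSigma/|\bSigma|^{1/k}$ say that $\bxi(P)=(\bbeta^*,\bgamma^*)$.
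We have dropped the assumptions that $\sigma_n-\sigma(P)=O_P(1/\sqrt n)$, that $\E\|\by\|^2<\infty$, that $u_1$ has bounded variation, and that $\rho_1$ is monotone on $[0,c]$.
In particular, Cauchy errors are now covered.
The rank condition on $\bX$ in~\cite{lopuhaaMM} serves only to make $\E[\bX^T\bSigma^{-1}\bX]$ invertible, which we assume directly.

\begin{remark}
That $\bgamma^*$ is interior to $\Theta$ is implicit in~\cite{lopuhaaMM}, where the derivatives of the Lagrangian are set to zero.
It cannot be omitted.
If $\Theta\subset[0,\infty)^l$ and $\theta_j^*=0$, then the $j$-th coordinate of $\sqrt n(\bgamma_n-\bgamma^*)$ is non-negative, so it has no non-degenerate normal limit.
\end{remark}

The variance components do depend on the fluctuations of $\sigma_n$. Let
\[
\kappa=\E[\rho_0'(r)r],\qquad\sigma_3=4\,\E[(\rho_0(r)-b_0)^2]/\kappa^2.
\]

\begin{corollary}
\label{cor:theta}
In addition to the conditions of Theorem~\ref{th:main}, let $\rho_0$ be even, continuously differentiable, and constant outside a bounded interval, with $\kappa\neq0$.
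Suppose that $(\bbeta_0(P),\btheta_0(P))=(\bbeta^*,\btheta^*)$ and $(\bbeta_{0,n},\btheta_{0,n})-(\bbeta^*,\btheta^*)=O_P(1/\sqrt n)$.
Then $\sqrt n(\btheta_{1,n}-\btheta^*/c_\sigma^2)$ has a centered normal limit with variance
\[
\frac1{c_\sigma^4}\left\{2\sigma_1\bQ^{-1}+\Big(\sigma_3-\frac{2\sigma_1}k\Big)\btheta^*(\btheta^*)^T\right\}.
\]
\end{corollary}

In the usual calibration $c_\sigma=1$ this is Corollary~5 of~\cite{lopuhaaMM}.
For other values, the formula printed there has a factor $c_\sigma^{-2}$ with $\sigma_1$ and none with $\sigma_3$, and both should be $c_\sigma^{-4}$.
As a check, replace $\btheta^*$ by $a\btheta^*$ in~(E) and adjust $m$ so that $P$ is unchanged.
Then $r$ and the limiting variance stay the same, while $\bQ^{-1}$, $\btheta^*(\btheta^*)^T$, and $c_\sigma^4$ are all multiplied by $a^2$.

Linearity of $\bV$ enters Theorem~\ref{th:main} only through the construction of $\bphi$, and can be relaxed.

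\begin{corollary}
\label{cor:nonlinear}
Instead of~\eqref{def:V} and (A3), let $\bV$ be twice continuously differentiable near an interior point $\bgamma^*$ of $\Theta$ with $\bV(\bgamma^*)=\bSigma/|\bSigma|^{1/k}$.
Suppose that the matrices $\bL_j=\partial\bV(\bgamma^*)/\partial\theta_j$ are linearly independent, and that $\bSigma=\sum_j\tau_j\bL_j$ for some $\btau\in\R^l$.
Then Theorem~\ref{th:main} holds with $\bL$ formed from these $\bL_j$, and with $\btau$ in place of $\btheta^*$ in the variance.
\end{corollary}

An example is the autoregressive structure $V_{ij}(\btheta)=\theta_1\theta_2^{|i-j|}$ with $k\geq2$, for which $\btau=(\theta_1^*,0)$.
It is not covered by Theorem~8 of~\cite{lopuhaaMM}.

\section{The influence function}
\label{sec:IF}
Fix $\bs_0=(\by_0,\bX_0)$ and let $P_\epsilon=(1-\epsilon)P+\epsilon\delta_{\bs_0}$.
The influence function $\mathrm{IF}(\bs_0;T,P)$ of a functional $T$ is the right derivative of $T(P_\epsilon)$ at $\epsilon=0$.

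\begin{corollary}
\label{cor:IF}
Suppose that (A1)--(A3) hold, with $\alpha_1\neq0$ and $\gamma_1\neq0$.
Suppose that $\bxi(P_\epsilon)\to\bxi(P)=(\bbeta^*,\bgamma^*)$ and $\sigma(P_\epsilon)\to\sigma(P)$, as $\epsilon\downarrow0$.
Put $\bz_0=\bSigma^{-1/2}(\by_0-\bX_0\bbeta^*)$ and $\ba=\bL^T(\bSigma^{-1/2}\otimes\bSigma^{-1/2})\vc(\bz_0\bz_0^T)$. Then
\[
\begin{split}
\mathrm{IF}(\bs_0;\bbeta_1,P)&=\frac{u_1(c_\sigma\|\bz_0\|)}{\alpha_1}\big(\E[\bX^T\bSigma^{-1}\bX]\big)^{-1}\bX_0^T\bSigma^{-1/2}\bz_0,\\
\mathrm{IF}(\bs_0;\bgamma,P)&=\frac{k\,u_1(c_\sigma\|\bz_0\|)}{\sigma^2(P)\gamma_1}\Big(\bQ^{-1}\ba-\frac{\|\bz_0\|^2}k\btheta^*\Big).
\end{split}
\]
\end{corollary}

These are the expressions in Theorem~6 of~\cite{lopuhaaMM}.
There the first is obtained without a condition on~$\gamma_1$, and the second under the extra assumption that $\sigma$ has an influence function.

\begin{thebibliography}{99}

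\bibitem{cramer1946}
H.~Cram\'er.
\emph{Mathematical Methods of Statistics}.
Princeton University Press, 1946.

\bibitem{duembgen2015}
L.~D\"umbgen, M.~Pauly, and T.~Schweizer.
M-functionals of multivariate scatter.
\emph{Stat. Surv.}, 9:32--105, 2015.

\bibitem{fasano2012}
M.~V. Fasano, R.~A. Maronna, M.~Sued, and V.~J. Yohai.
Continuity and differentiability of regression M functionals.
\emph{Bernoulli}, 18:1284--1309, 2012.

\bibitem{kudraszow2011}
N.~L. Kudraszow and R.~A. Maronna.
Estimates of MM type for the multivariate linear model.
\emph{J. Multivariate Anal.}, 102:1280--1292, 2011.

\bibitem{lopuhaaAsymp}
H.~P. Lopuha\"a.
Asymptotics of estimators for structured covariance matrices.
arXiv:2407.01974, 2024.

\bibitem{lopuhaaMM}
H.~P. Lopuha\"a.
Multivariate MM-estimators with auxiliary scale for linear models with structured covariance matrices.
arXiv:2511.05134, 2025.

\bibitem{lopuhaaS}
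H.~P. Lopuha\"a, V.~Gares, and A.~Ruiz-Gazen.
S-estimation in linear models with structured covariance matrices (with supplement).
\emph{Ann. Statist.}, 51:2415--2439, 2023.

\bibitem{paindaveine2008}
D.~Paindaveine.
A canonical definition of shape.
\emph{Statist. Probab. Lett.}, 78:2240--2247, 2008.

\bibitem{salibian2006}
M.~Salibi\'an-Barrera, S.~Van~Aelst, and G.~Willems.
Principal components analysis based on multivariate MM estimators with fast and robust bootstrap.
\emph{J. Amer. Statist. Assoc.}, 101:1198--1211, 2006.

\bibitem{smucler2016}
E.~Smucler.
Asymptotic statistical properties of redescending M-estimators in linear models with increasing dimension.
arXiv:1612.05951, 2016.

\bibitem{tatsuoka2000}
K.~S. Tatsuoka and D.~E. Tyler.
On the uniqueness of S-functionals and M-functionals under nonelliptical distributions.
\emph{Ann. Statist.}, 28:1219--1243, 2000.

\bibitem{yohai1987}
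V.~J. Yohai.
High breakdown-point and high efficiency robust estimates for regression.
\emph{Ann. Statist.}, 15:642--656, 1987.

\end{thebibliography}

\section{Supplemental material}
\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:coordinates}}
We need three facts about the uniform direction $\bom$.
Odd polynomials in $\bom$ have mean zero, and for any matrix $\bC$ and for $\bH$ as in~\eqref{eq:traces},
\begin{equation}
\label{eq:sphere}
\E[\bom^T\bC\bom]=\frac{\tr\bC}k,
\qquad
\E[(\bom^T\bH\bom)^2]=\frac{2\|\bh\|^2}{k(k+2)}.
\end{equation}
To see~\eqref{eq:sphere}, write a standard normal vector as $\bv=\|\bv\|\bom$, with independent factors.
Then $\E[\bv^T\bC\bv]=\tr\bC$, and diagonalizing $\bH$ gives $\E[(\bv^T\bH\bv)^2]=(\tr\bH)^2+2\tr(\bH^2)$.
Divide by $\E\|\bv\|^2=k$ and $\E\|\bv\|^4=k(k+2)$, respectively.

\paragraph*{Proof of Proposition~\ref{prop:derivatives}}
\begin{proof}
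(i) Let $f(\bw)=\rho_1(\|\bw\|)$. For $s=\|\bw\|>0$, its gradient and Hessian are
\begin{equation}
\label{eq:f}
f'(\bw)=u_1(s)\bw,
\qquad
f''(\bw)=u_1(s)\bI_k+\big(\rho_1''(s)-u_1(s)\big)\frac{\bw\bw^T}{s^2}.
\end{equation}
Both extend continuously to $\bw=\bzero$, because $u_1(s)\to\rho_1''(0)$.
So $f$ is twice continuously differentiable, and $f'$ and $f''$ are bounded and vanish for $\|\bw\|>c$.

Now $M=f(\bw)$ with $\bw=t\bS(\bh)(\be-\bW\bb)$.
Near $(\bzero,1)$, the matrix $t\bS(\bh)$, its inverse, and its first two derivatives are bounded.
If $\|\bw\|\leq c$, then $\|\be-\bW\bb\|\leq C$, so the first two derivatives of $\bw$ with respect to $(\bx,t)$ are bounded by $C(1+\|\bW\|)$.
The chain rule gives~(i).

(ii) Fix $\bx=(\bb,\bh)$, put $\bw(\lambda)=\bS(\lambda\bh)(\be-\lambda\bW\bb)$, and let dots denote derivatives at $\lambda=0$.
By~\eqref{eq:S} we have $\dot\bS=-\bH/2$, so that
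\[
\dot\bw=-\bW\bb-\tfrac12\bH\be,
\qquad
\ddot\bw=\ddot\bS\be+\bH\bW\bb,
\qquad
-\bom^T\dot\bw=\bom^T\bW\bb+\frac r2\bom^T\bH\bom=\bx^T\bg.
\]
Hence $\bx^T\nabla M(\bzero,t)=tf'(t\be)^T\dot\bw=-t\rho_1'(tr)\,\bx^T\bg$.
By~\eqref{eq:sphere} and $\tr\bH=0$, we have $\E[\bx^T\bg\mid r]=0$.
The cross term in $(\bx^T\bg)^2$ is odd in $\bom$, so that
\begin{equation}
\label{eq:second moment}
\E[(\bx^T\bg)^2\mid r]=\frac{\bb^T\bB\bb}k+\frac{r^2\|\bh\|^2}{2k(k+2)}.
\end{equation}

(iii) By~\eqref{eq:f},
\[
\bx^T\nabla^2M(\bzero,1)\bx
=f'(\be)^T\ddot\bw+\dot\bw^Tf''(\be)\dot\bw
=u_1(r)\big(\be^T\ddot\bw+\|\dot\bw\|^2\big)+\big(\rho_1''(r)-u_1(r)\big)(\bx^T\bg)^2.
\]
Differentiating $\log|\bS(\lambda\bh)|=0$ twice gives $\tr\ddot\bS=\tr(\dot\bS^2)=\|\bh\|^2/4$.
Dropping the terms that are odd in $\bom$, we find
\[
\E\big[\be^T\ddot\bw+\|\dot\bw\|^2\mid r\big]
=\frac{r^2}k\tr\ddot\bS+\bb^T\bB\bb+\frac{r^2}{4k}\tr(\bH^2)
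=\bb^T\bB\bb+\frac{r^2\|\bh\|^2}{2k}.
\]
With~\eqref{eq:second moment} and~\eqref{def:constants}, this yields $\bx^T\bD\bx=\alpha_1\bb^T\bB\bb+\gamma_1\|\bh\|^2/(2k)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:normality}}

\paragraph*{Proof of Theorem~\ref{th:main}}
\begin{proof}
Let $t_n=\sigma(P)/\sigma_n$ and let $\bx_n=(\bb_n,\bh_n)$ be the coordinates of $\bxi_n$.
Then $(\bx_n,t_n)\to(\bzero,1)$ in probability, so we may restrict attention to the event that this pair lies in a small ball around $(\bzero,1)$.
There $\bx_n$ is an unconstrained local minimum of $\Pn M(\cdot,t_n)$, so that $\Pn\nabla M(\bx_n,t_n)=\bzero$.
Integrating the Hessian from $\bzero$ to $\bx_n$ and using Proposition~\ref{prop:derivatives}(ii) gives
\begin{equation}
\label{eq:linearization}
\bD_n\sqrt n\,\bx_n=\bZ_n(t_n),
\quad\text{where}\quad
\bD_n=\int_0^1\Pn\nabla^2M(\lambda\bx_n,t_n)\,\dd\lambda,
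\quad
\bZ_n(t)=\sqrt n\,\Pn[t\rho_1'(tr)\bg].
\end{equation}

\emph{The Hessian.}
Let $\Delta_\delta$ be the supremum of $\|\nabla^2M(\bx,t)-\nabla^2M(\bzero,1)\|$ over $\|\bx\|+|t-1|\leq\delta$.
For fixed small $\delta$, with probability tending to one,
\[
\|\bD_n-\bD\|\leq\Pn\Delta_\delta+\|\Pn\nabla^2M(\bzero,1)-\bD\|.
\]
By the law of large numbers the right-hand side tends to $\E\Delta_\delta$.
By Proposition~\ref{prop:derivatives}(i) and dominated convergence, $\E\Delta_\delta\to0$ as $\delta\downarrow0$.
Hence $\bD_n\to\bD$ in probability.

\emph{The scale.}
We have $\bZ_n'(t)=\sqrt n\,\Pn[(\rho_1'(tr)+tr\rho_1''(tr))\bg]$.
For $t\in[\frac12,2]$ the summands vanish when $r>2c$, so they are bounded by $C(1+\|\bW\|)$.
They are independent, and they are centered because $\E[\bg\mid r]=\bzero$.
Therefore $\E\|\bZ_n'(t)\|^2\leq C$ for all $n$ and all such $t$.
By the Cauchy--Schwarz and Markov inequalities,
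\[
\|\bZ_n(t_n)-\bZ_n(1)\|^2\leq|t_n-1|\int_{1/2}^2\|\bZ_n'(t)\|^2\,\dd t=o_P(1)\,O_P(1).
\]

\emph{The limit.}
Since $\bD$ is non-singular, \eqref{eq:linearization} and the central limit theorem for $\bZ_n(1)$ now give
\begin{equation}
\label{eq:expansion}
\sqrt n\,\bx_n=\bD^{-1}\sqrt n\,\Pn[\rho_1'(r)\bg]+o_P(1).
\end{equation}
By Proposition~\ref{prop:derivatives}(ii)--(iii), the limit is centered normal with variance
\[
\bD^{-1}\E[\rho_1'(r)^2\bg\bg^T]\bD^{-1}
=\diag\Big(\frac{\E[\rho_1'(r)^2]}{k\alpha_1^2}\bB^{-1},\ 2\sigma_1\bI_{l-1}\Big).
\]
Finally, $\bbeta_{1,n}-\bbeta^*=\bb_n$, and $\bgamma_n-\bgamma^*=|\bSigma|^{-1/k}\bN\bh_n+O_P(1/n)$ by~\eqref{eq:chart}.
The theorem follows from the definition of $\bB$ and from~\eqref{eq:NN}.
\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:theta}}
\begin{proof}
Define $M_0$ by~\eqref{def:M} with $\rho_0$ in place of $\rho_1$.
Since $\rho_0'(0)=0$, the function $\rho_0(\|\bw\|)$ is continuously differentiable.
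As in the proof of Proposition~\ref{prop:derivatives}, the gradient of $M_0$ with respect to $(\bx,t)$ is continuous and bounded by $C(1+\|\bW\|)$ near $(\bzero,1)$.
At that point it equals $(-\rho_0'(r)\bg,\rho_0'(r)r)$, which has mean $(\bzero,\kappa)$.

Let $\bx_{0,n}=(\bbeta_{0,n}-\bbeta^*,\bh(\btheta_{0,n}))=O_P(1/\sqrt n)$.
Stage~2 says that $\Pn M_0(\bx_{0,n},t_n)=b_0=\E\rho_0(r)$.
Integrate the gradient from $(\bzero,1)$ to $(\bx_{0,n},t_n)$ and treat the integral in the same way as $\bD_n$. This gives
\[
0=\Pn[\rho_0(r)-b_0]+o_P(1)\|\bx_{0,n}\|+(\kappa+o_P(1))(t_n-1),
\]
so that $t_n-1=-\kappa^{-1}\Pn[\rho_0(r)-b_0]+o_P(1/\sqrt n)$.
Because $\E[\bg\mid r]=\bzero$, this average is uncorrelated with the one in~\eqref{eq:expansion}.
By~\eqref{eq:chart},
\[
\btheta_{1,n}=\sigma^2(P)\,t_n^{-2}\bphi(\bh_n)
=c_\sigma^{-2}\big\{\btheta^*+\bN\bh_n-2(t_n-1)\btheta^*\big\}+O_P(1/n).
\]
The central limit theorem gives the variance $c_\sigma^{-4}\{2\sigma_1\bN\bN^T+\sigma_3\btheta^*(\btheta^*)^T\}$, and it remains to insert~\eqref{eq:NN}.
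\end{proof}

\paragraph*{Proof of Corollary~\ref{cor:nonlinear}}
\begin{proof}
Put $\bA(\bv)=\bSigma^{-1/2}(\sum_jv_j\bL_j)\bSigma^{-1/2}$, so that $\bA(\btau)=\bI_k$.
Construct $\bN$ and $\bH$ as before, with $\btau$ in place of $\btheta^*$.
The derivative of $\log|\bV|$ at $\bgamma^*$ in direction $\bv$ is $|\bSigma|^{1/k}\tr\bA(\bv)$.
This is non-zero for $\btau$ and zero for the columns of $\bN$.
By the implicit function theorem, the surface $|\bV|=1$ has a twice continuously differentiable local parametrization $\bphi(\bh)=\bgamma^*+|\bSigma|^{-1/k}\bN\bh+O(\|\bh\|^2)$.
Then
\[
\bS(\bh)=\big\{|\bSigma|^{1/k}\bSigma^{-1/2}\bV(\bphi(\bh))\bSigma^{-1/2}\big\}^{-1/2}
\]
is twice continuously differentiable and satisfies~\eqref{def:M} and~\eqref{eq:S}.
The proofs of Proposition~\ref{prop:derivatives} and Theorem~\ref{th:main} use no other properties of $\bphi$ and $\bS$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:IF}}

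\paragraph*{Proof of Corollary~\ref{cor:IF}}
\begin{proof}
Let $\bx_\epsilon$ be the coordinates of $\bxi(P_\epsilon)$, let $t_\epsilon=\sigma(P)/\sigma(P_\epsilon)$, and let $r_0$, $\be_0$, $\bW_0$, $\bg_0$ be the values of $r$, $\be$, $\bW$, $\bg$ at $\bs_0$ (with any unit vector for $\bom$ if $r_0=0$).
Proposition~\ref{prop:derivatives}(i) permits differentiation under the integral, so the argument for~\eqref{eq:linearization} applies to $P_\epsilon$.
The score at $\bx=\bzero$ has $P$-mean zero for every $t$, and therefore
\[
\bD_\epsilon\bx_\epsilon=\epsilon\,t_\epsilon\rho_1'(t_\epsilon r_0)\bg_0,
\qquad
\bD_\epsilon=\int_0^1\!\!\int\nabla^2M(\lambda\bx_\epsilon,t_\epsilon)\,\dd P_\epsilon\,\dd\lambda.
\]
By dominated convergence $\bD_\epsilon\to\bD$. Since $\bv^T\ba=\bz_0^T\bA(\bv)\bz_0$, it follows that
\[
\frac{\bx_\epsilon}\epsilon\to\rho_1'(r_0)\bD^{-1}\bg_0
=u_1(r_0)\Big(\frac1{\alpha_1}\bB^{-1}\bW_0^T\be_0,\ \frac{kc_\sigma^2}{\gamma_1}\bN^T\ba\Big).
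\]
The first block is $\mathrm{IF}(\bs_0;\bbeta_1,P)$.
By~\eqref{eq:chart}, multiplying the second block by $|\bSigma|^{-1/k}\bN$ gives $\mathrm{IF}(\bs_0;\bgamma,P)$.
The stated form follows from~\eqref{eq:NN} and $(\btheta^*)^T\ba=\|\bz_0\|^2$.
\end{proof}

\end{document}
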